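\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\meas}{meas}

\begin{document}
\title{A short construction of ergodic escaping exponential maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cui and Wang showed that an exponential map whose singular value escapes to infinity can be ergodic, and that such maps are dense in the bifurcation locus. We give a short proof of both statements, using only textbook complex analysis and measure theory.
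\end{abstract}

\section{Introduction and main results}

The exponential maps
\[
f_\lambda(z)=\lambda e^z,\qquad \lambda\in\C^*=\C\setminus\{0\},
\]
have the origin as their only finite singular value, and their dynamics is largely governed by its orbit $\xi_n(\lambda)=f_\lambda^n(0)$. One calls $f_\lambda$, or $\lambda$, \emph{escaping} if $\xi_n(\lambda)\to\infty$, and \emph{post-singularly finite} if this orbit is finite. The map is \emph{ergodic} if every measurable set $A$ with $f_\lambda^{-1}(A)=A$ is null or has null complement for Lebesgue measure.

By a theorem of Lyubich \cite{Lyu}, the escaping map $e^z$ fails to be ergodic. Cui and Wang \cite{CW} discovered that other escaping maps behave differently.

\begin{theorem}[Cui--Wang]\label{thm1}
Some escaping exponential map is ergodic.
\end{theorem}

Their example is a limit of post-singularly finite maps whose singular orbits land on repelling fixed points further and further out. To pass from one map to the next, they grow a parameter disk to a large scale, using distortion estimates of Aspenberg and Cui \cite{AC}, and steer it through a chain of squares. To prove ergodicity, they carry families of univalent pullbacks over to the limit map, keeping track of distortion and diameters. Cui, Huang and Wang \cite{CHW} have since used the same construction to obtain an escaping map that is recurrent.

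We keep the approximation scheme of \cite{CW} and replace both of its technical parts. First, we write down a branch of $f_\lambda^{-1}$ that contracts a whole half-plane to the current fixed point. The perturbation then becomes a single application of Hurwitz's theorem, with no estimate in parameter space. Second, we pass to the limit only the statement that most orbits visit finitely many given disks, and this is stable simply by continuity. Almost every orbit of the limit map is therefore dense, and ergodicity follows by a classical argument applied to that map alone.

Let $\B\subset\C^*$ be the \emph{bifurcation locus}, the set of parameters near which $(\xi_n)$ is not a normal family. The same proof gives the density theorem of \cite{CW}, in the following form.

\begin{theorem}\label{thm2}
A dense subset of $\B$ consists of escaping parameters $\lambda$ for which almost every orbit of $f_\lambda$ is dense in $\C$, and every measurable set $A$ with $f_\lambda(A)\subset A$ is null or has null complement. In particular these maps are ergodic.
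\end{theorem}

\section{Construction}

\noindent\emph{Some notations}. We write $D(z,r)$ for an open disk, $\meas$ for Lebesgue measure, and $\Log$ for the principal logarithm. When a map $f=f_\lambda$ is fixed, $z_n$ stands for $f^n(z)$ and $P=\{\xi_n(\lambda):n\ge0\}$ is the singular orbit. A set $A$ is \emph{forward invariant} if $f(A)\subset A$. Since $f$ is locally conformal, images and preimages of null sets are null.

\subsection{Some lemmas}

Fix an open disk $U\subset\C^*$ and a branch of $\log\lambda$ on $U$ with $\im\log\lambda<-2$. On the half-plane $H=\{w:\im w\geq 2\}$ define
\[
L_{k,\lambda}(w)=\Log w-\log\lambda+2\pi i k,\qquad k\ge1,\quad\lambda\in U.
\]
For $w\in H$ we have
\begin{equation}\label{branch}
f_\lambda(L_{k,\lambda}(w))=w,\qquad \im L_{k,\lambda}(w)>2\pi k+2,\qquad |L_{k,\lambda}'(w)|\le\tfrac12 .
\end{equation}
Thus $L_{k,\lambda}$ is a contraction of $H$ into itself. Let $p_k(\lambda)$ be its fixed point. It is a repelling fixed point of $f_\lambda$, with $\im p_k(\lambda)>2\pi k$. For any holomorphic $q:U\to H$, the bound $|L_{k,\lambda}^m(q)-p_k|\le 2^{1-m}|L_{k,\lambda}(q)-q|$ shows that
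\begin{equation}\label{conv}
L_{k,\lambda}^m(q(\lambda))\to p_k(\lambda)\quad\text{as } m\to\infty,\text{ locally uniformly in } U.
\end{equation}
In particular $p_k$ is holomorphic.

A standard use of Montel's theorem provides the starting parameter.

\begin{lemma}\label{start}
If $U$ meets $\B$, then $\xi_n(\lambda)=p_k(\lambda)$ for some $\lambda\in U$, $n\ge0$ and $k\in\{1,2\}$.
\end{lemma}

\begin{proof}
Since $L_{2,\lambda}=L_{1,\lambda}+2\pi i$, the function $p_2-p_1$ has no zeros. If the claim were false, the functions $(\xi_n-p_1)/(p_2-p_1)$ would omit $0$ and $1$. They would then form a normal family in $U$, and so would the $\xi_n$.
\end{proof}

The next lemma is the whole perturbation step. It moves the singular orbit on to the next fixed point without letting it fall back on the way.

\begin{lemma}\label{step}
Let $\lambda\in U$ and $\xi_n(\lambda)=p_k(\lambda)$. Then every neighborhood of $\lambda$ in $U$ contains a parameter $\lambda'$ such that, for some $N>n$,
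\[
\xi_N(\lambda')=p_{k+1}(\lambda')\qquad\text{and}\qquad \im\xi_j(\lambda')>2\pi k\quad\text{for } n\le j\le N.
\]
\end{lemma}

\begin{proof}
The function $\xi_n-p_k$ is not identically zero. Otherwise $\xi_{n+1}=\xi_n$ would hold in $U$, hence in $\C^*$, whereas $\xi_{n+1}(1)>\xi_n(1)$. By \eqref{conv} and Hurwitz's theorem, for large $m$ the given neighborhood contains a solution $\lambda'$ of
\[
\xi_n(\lambda')=L_{k,\lambda'}^m(p_{k+1}(\lambda')).
\]
Applying $f_{\lambda'}$ repeatedly gives $\xi_{n+j}(\lambda')=L_{k,\lambda'}^{m-j}(p_{k+1}(\lambda'))$ for $0\le j\le m$. By \eqref{branch}, all these points have imaginary part greater than $2\pi k$. Take $N=n+m$.
\end{proof}

The three remaining lemmas concern one map $f=f_\lambda$, and neither they nor the ideas in their proofs are new. Lemma \ref{criterion} is a case of Bock's dichotomy \cite{Boc}; see also \cite[Section 3]{RvS}. Lemma \ref{finite} follows from that dichotomy and the fact that the escaping points of such a map form a null set \cite[Section 7]{EL} (compare \cite{McM}), and this is how it is obtained in \cite{CW}. We include direct proofs so that nothing has to be quoted.

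In these lemmas \emph{we assume that $f$ is escaping or post-singularly finite}, so that $P$ is closed and discrete. Put $W=\C\setminus P$ and $W'=f^{-1}(W)$. Then $W'\subset W$, both sets are domains, and $f:W'\to W$ is a covering. Hence all inverse branches of all iterates are defined on any disk in $W$.

\begin{lemma}\label{zoom}
Let $z$ be a density point of a measurable forward invariant set $A$, and let $r>0$. Suppose that, along a subsequence, $D(z_n,2r)\subset W$ and $|(f^n)'(z)|\to\infty$. Then $\meas(D(z_n,r)\setminus A)\to0$ along this subsequence.
\end{lemma}

\begin{proof}
Let $g_n$ be the branch of $f^{-n}$ on $D(z_n,2r)$ sending $z_n$ to $z$, and put $s_n=|g_n'(z_n)|$, so that $s_n\to0$. By Koebe's theorem, $s_n/C\le|g_n'|\le Cs_n$ on $D(z_n,r)$, with $C$ an absolute constant. As $A$ is forward invariant, $g_n$ maps $D(z_n,r)\setminus A$ into $D(z,Crs_n)\setminus A$. Therefore
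\[
\meas(D(z_n,r)\setminus A)\le C^2s_n^{-2}\meas(D(z,Crs_n)\setminus A)\to0.\qedhere
\]
\end{proof}

\begin{lemma}\label{criterion}
Let $A$ be measurable and forward invariant. If $A$ has a density point $z$ whose orbit accumulates at some $w\in W$, then $\C\setminus A$ is null.
\end{lemma}

\begin{proof}
The orbit of $z$ never enters $P$, so it stays in $W'$. Moreover $W'\ne W$: the point $\lambda\in P$ has infinitely many preimages, and only finitely many of them lie in $P$, because $P$ is finite or $f$ is injective on it. Let $\rho$ and $\rho'$ be the hyperbolic densities of $W$ and $W'$. The quotient $\theta=\rho'/\rho$ is continuous and greater than $1$ on $W'$, and tends to infinity at the points of $W\setminus W'$. So it exceeds a constant greater than $1$ near $w$. Since $f:W'\to W$ is a local isometry,
\[
\rho(z_n)\,|(f^n)'(z)|=\rho(z)\,\theta(z_0)\cdots\theta(z_{n-1})\to\infty .
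\]
Thus $|(f^n)'(z)|\to\infty$ along a subsequence with $z_n\to w$. Choose $r$ with $D(w,3r)\subset W$ and put $D=D(w,r/2)$. By Lemma \ref{zoom}, $D\setminus A$ is null.

Fix $l$ with $z_l\in D$. Along our subsequence $f^{n-l}(z_l)\to w$ while $|(f^{n-l})'(z_l)|\to\infty$, so the iterates are not normal in $D$. By Montel's theorem the sets $f^j(D)$ cover $\C$, apart from at most one point. Each $f^j(D)\setminus A$ lies in the null set $f^j(D\setminus A)$, and the claim follows.
\end{proof}

\begin{lemma}\label{finite}
If the orbit of $0$ lands on a repelling fixed point $p$, then almost every orbit is dense in $\C$.
\end{lemma}

\begin{proof}
We first show that almost no orbit tends to infinity. As $|z_{n+1}|=|\lambda|e^{\re z_n}$, such an orbit eventually enters the forward invariant set
\[
X=\{z: z_n\to\infty\text{ and }\re z_n>0\text{ for all }n\ge0\}.
\]
If $X$ is not null, take a density point $z\in X$. Then $|(f^n)'(z)|=|z_1\cdots z_n|\to\infty$ and $P$ is finite, so Lemma \ref{zoom} gives $\meas(D(z_n,2\pi)\setminus X)\to0$. This is impossible, because every disk of radius $2\pi$ contains a disk of radius $\pi/2$ on which $\re f<0$.

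Only countably many orbits land on $p$. So almost every orbit avoids $p$ and has a finite accumulation point. Such an orbit accumulates somewhere in $W$. Indeed, if it accumulates at a point of $P$, then by continuity it accumulates at $p$. As $p$ is repelling, the orbit enters and leaves a small disk $D=D(p,\varepsilon)$ infinitely often. At each exit it lands in the compact set $\overline{f(D)}\setminus D$, which lies in $W$ when $\varepsilon$ is small.

Now let $V$ be an open disk. The points whose orbits miss $V$ form a closed forward invariant set disjoint from $V$. If it had positive measure, it would have a density point whose orbit accumulates in $W$, contradicting Lemma \ref{criterion}. So it is null. Let $V$ run through a countable base of the topology.
\end{proof}

\subsection{The construction and proof of ergodicity}

Let $U\subset\C^*$ be any open disk that meets $\B$. We find in $U\cap\B$ a parameter as in Theorem \ref{thm2}.

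Let $V_1,V_2,\dots$ be open disks forming a base of the topology of $\C$, and put
\[
E_k(\lambda)=\{z\in D(0,k):\text{the $f_\lambda$-orbit of $z$ misses one of }V_1,\dots,V_k\}.
\]
An orbit that visits $V_1,\dots,V_k$ does so in finite time. So a point outside $E_k(\lambda)$ is also outside $E_k(\lambda')$ for all $\lambda'$ close enough to $\lambda$. By dominated convergence,
\begin{equation}\label{stable}
\meas E_k(\lambda)=0\quad\Longrightarrow\quad\meas E_k(\lambda')\to0\ \text{ as }\lambda'\to\lambda .
\end{equation}

We choose, for all $k$ from some $k_0$ on, parameters $\lambda_k$, strictly increasing integers $n_k$, and closed disks $\Delta_k\subset U$ with center $\lambda_k$ and radius in $(0,1/k)$, such that
\begin{itemize}
\item[(a)] $\xi_{n_k}(\lambda_k)=p_k(\lambda_k)$;
\item[(b)] $\meas E_k(\lambda)<1/k$ for $\lambda\in\Delta_k$;
\item[(c)] $\Delta_{k+1}\subset\Delta_k$, and $\im\xi_j(\lambda)>2\pi k$ for $\lambda\in\Delta_{k+1}$ and $n_k\le j\le n_{k+1}$.
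\end{itemize}
Lemma \ref{start} provides $k_0$, $\lambda_{k_0}$ and $n_{k_0}$ satisfying (a). Whenever (a) holds, Lemma \ref{finite} and \eqref{stable} give (b) for all sufficiently small $\Delta_k$. Once $\Delta_k$ is chosen, Lemma \ref{step} provides $\lambda_{k+1}$ in its interior and $n_{k+1}>n_k$ satisfying (a), such that the inequalities in (c) hold at $\lambda_{k+1}$. There are finitely many of them, so (c) holds for all sufficiently small $\Delta_{k+1}$. This completes the induction.

Let $\lambda_*$ be the common point of the disks $\Delta_k$. It is escaping by (c). For $k\ge j$ we have $E_j(\lambda_*)\subset E_k(\lambda_*)$, so by (b) every $E_j(\lambda_*)$ is null. That is, almost every orbit of $f_{\lambda_*}$ is dense. A forward invariant set of positive measure therefore has a density point with dense orbit, and its complement is null by Lemma \ref{criterion}. Hence $f_{\lambda_*}$ is ergodic.

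It remains to check that $\lambda_*\in\B$ and that $\B$ is not empty. Suppose that $(\xi_n)$ is normal in a domain containing an escaping parameter. Every limit function takes the value $\infty$ and so is identically $\infty$. Thus all parameters in the domain are escaping. Since $\lambda_*$ is the limit of the non-escaping parameters $\lambda_k$, it lies in $\B$, which proves Theorem \ref{thm2}. Since $1$ is escaping while $\xi_n(2\pi i)=2\pi i$ for all $n\ge1$, the family $(\xi_n)$ is not normal in $\C^*$. So $\B\neq\emptyset$, and Theorem \ref{thm1} follows. \qed

\begin{remark}
The maps $f$ in Theorem \ref{thm2} are also recurrent, which recovers \cite[Theorem 2]{CHW}. If $A$ has positive measure, the set $\{z: z_n\notin A\text{ for all }n\ge1\}$ is forward invariant and misses $f^{-1}(A)$, so it is null. Hence almost every point of $A$ returns to $A$. The proof does not say how slowly the singular value must escape for ergodicity or recurrence to hold, a question raised in \cite{CW,CHW}.
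\end{remark}

\end{document}
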